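\documentclass[12pt]{iopart}
\usepackage{amsfonts,amssymb,cite}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ra}{\rightarrow}
\newcommand{\cht}{\tilde{\chi}}
\newcommand{\tth}{\tilde{\theta}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\begin{document}
\title{Sparticle Mass Measurements and Their Ultimate Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately the four masses in the cascade
$\tilde{q}_L\ra q\cht^0_2\ra q\ell\tilde{\ell}_R\ra q\ell\ell\cht^0_1$
can be measured from the invariant masses of the jet and leptons. For narrow sparticles, $N$ events and a small Gaussian energy resolution $\sigma$, the best possible fractional error is $N^{-2}+\sigma^{3/4}N^{-1/2}+\sigma^{3/2}$, up to constant factors. We first give a reconstruction which achieves this without knowing the spin correlations, acceptance, background shape or lepton ordering. The last term is absent if the first three of these are known. We then prove that no method does better, and that inverting endpoints gives at best $N^{-1}+\sigma^{1/2}N^{-1/2}$. Finally we apply the reconstruction to smuon production at an $\mathrm{e}^+\mathrm{e}^-$ collider.
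\end{abstract}

\section{Introduction}

The strategy for measuring sparticle masses at the LHC was laid out more than twenty-five years ago and is reviewed in \cite{HR}. No superpartner has yet been seen, so any future signal is likely to be small and to lie on top of a background which is hard to model. Many refinements of the strategy have been compared in simulations, but simulations cannot tell us whether a still better method exists.

Here we answer this question for the standard squark cascade, as far as the dependence on the number of events and the resolution is concerned. We begin with the decay model and a statement of the results. We then construct an optimal method, prove the matching limit, and finish with lepton colliders.

\section{Cascade Decays}
\label{sect:model}

We write $M_4>M_3>M_2>M_1>0$ for the masses of the $\tilde{q}_L$, $\cht^0_2$, $\tilde{\ell}_R$ and $\cht^0_1$. The sparticle widths and the quark and lepton masses are neglected. The near lepton $\ell_n$ comes from the $\cht^0_2$ decay and the far lepton $\ell_f$ from the slepton decay. The visible invariants are
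\beq
x=m^2_{q\ell_n},\qquad y=m^2_{\ell\ell},\qquad z=m^2_{q\ell_f}.
\eeq
It is convenient to trade the masses for $r=M_2^2/M_3^2$ and the endpoints of $x$, $y$ and $z$,
\begin{eqnarray}
a=(M_4^2-M_3^2)(1-r),\qquad b=(M_2^2-M_1^2)(1-r)/r,\nonumber\\
c=(M_4^2-M_3^2)(M_2^2-M_1^2)/M_2^2 .
\end{eqnarray}
The inverse relations are
\begin{eqnarray}
M_3^2=\frac{ab}{c(1-r)^2},\qquad M_2^2=rM_3^2,\nonumber\\
M_4^2=M_3^2+\frac{a}{1-r},\qquad M_1^2=M_2^2-\frac{rb}{1-r}.
\label{eq:inverse}
\end{eqnarray}

Let $u$ be the squared sine of half the $q\ell_n$ angle in the $\cht^0_2$ rest frame. Let $v$ be the same function of the $\ell_n\ell_f$ angle in the slepton rest frame, and let $\phi\in[0,\pi]$ be the angle between the two planes. Then $x=au$ and $y=bv$.

To find $z$ we use light-cone components $p^\pm$ along $\ell_n$ in the slepton frame. These are $2E_q((1-u)/\sqrt r,\,u\sqrt r)$ for the quark and $2E_f(1-v,\,v)$ for the far lepton, where $E_q=(M_4^2-M_3^2)/2M_3$ and $E_f=(M_2^2-M_1^2)/2M_2$. Since $p_T^2=p^+p^-$ for a massless particle,
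\beq
z=P+Q-2\sqrt{PQ}\cos\phi ,
\label{eq:z}
\eeq
with
\beq
P=cv(1-u)=y(\theta_1-\theta_2x),\qquad Q=cru(1-v)=x(\theta_3-\theta_4y).
\eeq
The parameters $\theta=(c/b,\;c/ab,\;rc/a,\;rc/ab)$ are smooth coordinates on the space of spectra, because $a=\theta_1/\theta_2$, $b=\theta_3/\theta_4$, $c=b\theta_1$ and $r=\theta_4/\theta_2$. The limits $z_\pm=(\sqrt P\pm\sqrt Q)^2$ form the known kinematic boundary \cite{boundary,Voronoi}.

We fix a unit of mass and describe an event by $\xi=(s,t)$, where $s=(\ln x,\ln y)$ and $t=\ln z$. The data are $N$ independent events, in which $x$ and $z$ are known only up to interchange. The spectrum lies in a known compact set $\Theta$ of physical spectra.

We also fix a closed rectangle $R$ inside the unit square and a constant $\Lambda\geq2$, large enough that $R$ is further than $\Lambda^{-2}$ from the edges of the square. The distribution of events has three ingredients:
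\begin{description}
\item[Signal] The signal has the distribution $W(u,v,\phi)\,\dd u\,\dd v\,\dd\phi/\pi$. The weight $W$ contains the signal fraction, spin correlations and acceptance. We assume only that $0\leq W\leq\Lambda$, that its Lipschitz constant is at most $\Lambda$, and that $W(u,v,\pi)\geq1/\Lambda$ for $(u,v)\in R$. Pure phase space is $W=1$.
\item[Resolution] The logarithms of the three energies in a signal event receive independent Gaussian errors of mean zero. Their known widths are $\sigma$ for the jet and $\lambda\sigma$ for the leptons, with $\lambda>0$ fixed. Directions are exact. Thus $\xi$ becomes $\xi+\sigma g$, where $g$ is a Gaussian vector of fixed covariance.
\item[Background] The remaining events, whether from the Standard Model or from wrong combinations, have a density $B(\xi)$. We assume only that $0\leq B\leq\Lambda$ and that the total probability is one.
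\end{description}
From (\ref{eq:z}), the signal density in $\xi$ before smearing is
\beq
f(\xi)=\frac{W\,uvz}{\pi\sqrt{(z_+-z)(z-z_-)}},\qquad z_-<z<z_+ .
\label{eq:density}
\eeq

\section{Mass Measurements}
\label{sect:results}

Previous studies of this chain are mainly of two kinds. The first measures endpoints and inverts them \cite{endpoints}. In the example of \cite{HR} four endpoints give errors between 3\,\% for the squark and 12\,\% for the $\cht^0_1$. The inversion can have flat directions and duplicate solutions \cite{GMO,BMP}, which are removed by using other endpoints or two-dimensional distributions \cite{BMP,MMPP}.

The second kind uses the fact that (\ref{eq:density}) diverges on the whole boundary \cite{Byers,Kim}. Agrawal, Kilic, White and Yu \cite{Agrawal} showed with pseudo-experiments that a likelihood based on this outperforms endpoints. Debnath {\it et al} \cite{Voronoi} located the boundary in the presence of background using Voronoi cells. These two studies are the closest to ours, and related methods are given in \cite{focus,Bobrov}. To our knowledge neither a law for the error nor a proof of optimality has been given for any of them. The usual likelihood theory does not apply, since without smearing the likelihood diverges whenever the trial boundary reaches an event.

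In statistics it is known that the position of an inverse square root singularity can be found to order $N^{-2}$ in one dimension \cite{IH}. There are similar results for regression with one-sided errors \cite{Smith}, and slightly smeared steps are treated in \cite{steps}. Our problem combines a curved singular surface with smearing, a mirror image and two unknown functions.

We define
\beq
\epsilon(N,\sigma)=\frac1{N^2}+\frac{\sigma^{3/4}}{\sqrt N}+\sigma^{3/2}
\label{eq:main}
\eeq
and fix $0<\eta<1/4$. We will prove the following for $N\geq N_0$ and $0\leq\sigma\leq\sigma_0$. The positive constants $N_0$, $\sigma_0$, $C$ and $C'$ depend only on $\Theta$, $R$, $\Lambda$, $\lambda$ and $\eta$.
\begin{description}
\item[Result A] There is a method, using neither $W$ nor $B$, which gives all four masses with fractional error at most $C\epsilon$, with probability at least $1-\eta$. This holds for every spectrum in $\Theta$ and every allowed $W$ and $B$. If $W$ and $B$ are known, the term $\sigma^{3/2}$ can be removed.
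\item[Result B] Let $\Theta$ have an interior point. For any method and any one of the four masses, there is an allowed spectrum, $W$ and $B$ for which the fractional error is at least $C'\epsilon$ with probability at least $1/4$. The first two terms of $\epsilon$ remain even if $W=1$ and $B=0$ are known and the near lepton is identified.
\item[Result C] In the same sense, and even for $W=1$ and $B=0$, a measurement of $b$ from the dilepton mass distribution has fractional error at least $C'(N^{-1}+\sigma^{1/2}N^{-1/2})$.
\end{description}
Masses found by inverting four endpoints reproduce the measured $b$, which is a smooth function of them. They therefore cannot all be more accurate than Result C allows. Under the same conditions Result A gains a factor of order $N$ for an ideal detector, and of order $\sigma^{-1/4}$ at large $N$.

The three terms have a simple interpretation. A layer of thickness $h$ at the boundary holds about $Nh^{1/2}$ signal events but only about $Nh$ background events. This suggests a statistical error $h/(Nh^{1/2})^{1/2}$ and a bias $h^{3/2}$. The layer cannot usefully be thinner than either $\sigma$ or $N^{-2}$. The next three sections give the proofs.

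\section{The Kinematic Boundary}
\label{sect:boundary}

The boundary lies in the zero set of the polynomial
\beq
\Pi_\theta(x,y,z)=z^2-2z(P+Q)+(P-Q)^2 .
\eeq
We call $z=z_+$ the upper sheet and write it as $t=\tau_\theta(s)$. Each event is entered twice, once for each lepton ordering. The density of wrongly ordered entries can only diverge on the mirror surface $\Pi_\theta(z,y,x)=0$. We need four properties of the upper sheet.

\begin{description}
\item[Uniqueness] If $\Pi_{\theta'}(x,y,z)\,\Pi_{\theta'}(z,y,x)$ vanishes on an open piece of the upper sheet of $\theta$, then $\theta'=\theta$. The second factor never vanishes on such a piece.

To see this, note that by analyticity one factor vanishes on the whole sheet. As a polynomial in $z$, $\Pi_\theta$ is monic with discriminant $16PQ\propto x(a-x)y(b-y)$. This is not a square, so $z_+$ is not a rational function of $x$ and $y$. On dividing the vanishing factor by $\Pi_\theta$ the remainder, which is at most linear in $z$, must therefore be zero.

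Both polynomials have total degree four, so they are proportional. The quartic part of $\Pi_\theta$ is $(\theta_2-\theta_4)^2x^2y^2$, which is non-zero as $r<1$. That of the second factor is a multiple of $z^2y^2$, which excludes it. Hence $\Pi_{\theta'}=\Pi_\theta$. This fixes $P+Q$, and also $P-Q$ because $\theta_1>0$, so $\theta'=\theta$.

\item[No flat direction] The four functions $\partial\tau_\theta/\partial\theta_i$ are linearly independent on every open set of $s$.

Indeed $\sqrt{z_+/xy}=\alpha(x)+\beta(y)$, where $\alpha=\sqrt{\theta_1/x-\theta_2}$ and $\beta=\sqrt{\theta_3/y-\theta_4}$. The four derivatives of $\alpha+\beta$ span the same space as $\alpha$, $1/\alpha$, $\beta$ and $1/\beta$. These are independent because $\alpha$ and $\beta$ vary independently over intervals.

\item[Starting value] For any fixed $\rho>0$, a third of the events determines $\theta$ to within $\rho$ with probability at least $1-\eta/3$, provided $N$ is large and $\sigma$ is small.

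Let $\mu(\theta,W,B)$ be the expected distribution of entries per event, with the signal left unsmeared. Its density is unbounded near every point of the upper sheet above $R$. It is locally bounded away from the zeros of $\Pi_\theta$ and its mirror. By uniqueness, $\mu$ therefore determines $\theta$.

Take smooth functions $T_k$ of compact support, with $|T_k|\leq1$ and $|\nabla T_k|\leq1$, whose integrals determine any finite measure. We use the distance $\sum_k2^{-k}|\int T_k\,\dd(\mu-\mu')|$. If the total probability is allowed to be at most one, the triples $(\theta,W,B)$ form a compact set, with uniform convergence for $W$ and weak-$*$ convergence for $B$. The map to $\mu$ is continuous. Hence there is a $\rho'>0$ such that two triples whose measures are within $\rho'$ have values of $\theta$ within $\rho$.

The observed distribution of entries has expected distance $O(N^{-1/2}+\sigma)$ from the true $\mu$. By Markov's inequality it is within $\rho'/2$ with the required probability. The best fitting triple then gives the starting value.

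\item[Local form] For each spectrum in $\Theta$ choose a point of the upper sheet above the interior of $R$ and off the mirror surface. Take a small box $U$ centred on this point, and then a small ball of spectra. For all $\theta$ in the ball we can arrange that $U$ lies above $R$, that the upper sheet stays in its middle third in $t$, and that the lower sheet and mirror surface stay away from $U$.

Finitely many of these balls, with their radii halved, cover $\Theta$. For small $\rho$ the starting value therefore selects a ball which contains the true $\theta$ well inside it. We keep this ball and its box from now on.

Let $D=\tau_\theta(s)-t$ be the depth below the true sheet. In $U$ we have $z_+-z=z_+D(1+O(D))$. As $z_+-z=2\sqrt{PQ}(1+\cos\phi)$, we also have $\pi-\phi=O(D^{1/2})$. By (\ref{eq:density}) the density of unsmeared signal entries in $U$, of both orderings, is
\beq
A(s)\,D^{-1/2}\,1_{D>0}+O(1),\qquad
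A=\frac{W(u,v,\pi)\,uv}{\pi}\sqrt{\frac{z_+}{z_+-z_-}} .
\label{eq:local}
\eeq
The function $A$ is unknown, but lies between two positive constants.
\end{description}
Here and below all $O(\cdot)$ terms are uniform in $\theta$, $W$ and $B$.

\section{Reconstruction at the LHC}
\label{sect:LHC}

The method is a sequence of linear fits in layers of decreasing thickness. Each fit uses an identity from which the unknown $A$ drops out.

Fix a smooth function $K\geq0$, not identically zero, supported in $[1,2]$. Let $G$ be a unit Gaussian variable and define
\begin{eqnarray}
Y_q(\zeta)=\zeta K'(\zeta)+\frac12K(\zeta)-q^2K''(\zeta),\\
j(p,q)=\int_0^\infty\frac{\dd\omega}{\sqrt\omega}\;\Ex K'(\omega+p+qG).
\end{eqnarray}
With $\zeta=\omega+p+qG$, the function $\sqrt\omega\,\Ex K(\zeta)$ vanishes at both ends of the range of $\omega$. Hence $\int\omega^{-1/2}\,\Ex[\omega K'+K/2]\,\dd\omega=0$. We substitute $\omega=\zeta-p-qG$ inside the expectation and use the Gaussian integration by parts $\Ex[GK'(\zeta)]=q\,\Ex K''(\zeta)$ \cite{Stein}. This gives the exact relation
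\beq
\int_0^\infty\frac{\dd\omega}{\sqrt\omega}\;\Ex Y_q(\omega+p+qG)=p\,j(p,q).
\label{eq:identity}
\eeq
The function $j$ is smooth and $j(0,0)=\frac12\int\omega^{-3/2}K\,\dd\omega>0$. So both $j$ and $\partial_p(pj)$ exceed $j(0,0)/2$ when $p$ and $q$ are small.

Suppose now that we have a trial value $\tth$ and a thickness $h\leq h_0$ with
\beq
|\tth-\theta|\leq\kappa h,\qquad\sigma\leq\kappa h .
\label{eq:hyp}
\eeq
Let $d(\xi)=\tau_{\tth}(s)-t$ be the depth below the trial sheet. Let $e(s)$ be the gradient of $\tau_\theta(s)$ with respect to $\theta$ at $\tth$, and let $\nu(s)^2$ be the variance of $g\cdot\nabla d$. We set
\beq
q(s)=\frac{\sigma\nu(s)}{h},\qquad
p(s)=\frac{\tau_{\tth}-\tau_\theta}{h}=\frac{e\cdot(\tth-\theta)}{h}+O(h).
\label{eq:pq}
\eeq
The constant $\kappa$ is chosen so that $p$ and $q$ are small in the above sense. The constant $h_0$ will be taken small afterwards.

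Let $\psi(s)\geq0$ be a fixed smooth function, not identically zero, supported inside the base of $U$. From $n$ events which have not yet been used we form a vector and a $4\times4$ matrix,
\beq
V=\frac1n\sum\psi\,e\,Y_q(d/h),\qquad J=\frac1n\sum\psi\,e\,e^T K'(d/h).
\eeq
The sums run over entries and involve only known quantities. The improved estimate is
\beq
\theta_{\rm new}=\tth-hJ^{-1}V .
\label{eq:update}
\eeq

To find its error we need the mean contribution per event of a function $T(\xi)=F(s)k(d/h)$, where $F$ and $k$ are smooth with supports inside those of $\psi$ and $K$. We claim that
\beq
\langle T\rangle=\sqrt h\int\dd s\,FA\int_0^\infty\frac{\dd\omega}{\sqrt\omega}\;\Ex k(\omega+p+qG)+O(h).
\label{eq:mean}
\eeq
The support of $T$ has volume $O(h)$. The background and the bounded term in (\ref{eq:local}), which stays bounded after smearing, therefore contribute $O(h)$. The probability that $\sigma|g|$ exceeds any fixed small constant is $O(\sigma^2)$. We may thus add or remove such fluctuations freely, which disposes of entries starting outside $U$.

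For the singular term in (\ref{eq:local}), Taylor's theorem gives
\beq
T(\xi+\sigma g)=F(s)\,k\!\left(\frac{d+\sigma g\cdot\nabla d}{h}\right)+O\!\left(h(1+|g|^2)\right).
\eeq
The error vanishes unless $D=O(h(1+|g|))$, a region of weight $O(\sqrt{h(1+|g|)})$. Its mean is therefore $O(h^{3/2})$. Finally $d=D+hp$, and $\sigma g\cdot\nabla d$ is distributed as $hqG$. We put $D=h\omega$ and extend the integral to infinity, which adds only a Gaussian tail. This proves (\ref{eq:mean}).

The components of $V$ and $J$ are built from such functions. Using (\ref{eq:identity}) and (\ref{eq:pq}) we find
\beq
\Ex J=\sqrt h\int\dd s\,\psi A\,j\,e\,e^T+O(h),\qquad
\Ex V=\Ex J\,\frac{\tth-\theta}{h}+O(h).
\label{eq:VJ}
\eeq
As there is no flat direction, the integral is positive definite, and by compactness uniformly so. For small $h_0$ the least eigenvalue of $\Ex J$ is thus at least a constant times $\sqrt h$.

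Applying (\ref{eq:mean}) to $T^2$ shows that each component of $V$ and $J$ has variance $O(\sqrt h/n)$. By Chebyshev's inequality they all lie within $O(h^{1/4}/\sqrt{n\eta'})$ of their means with probability at least $1-\eta'$. If
\beq
n\eta'\sqrt h\geq C_2
\label{eq:enough}
\eeq
for a large constant $C_2$, it follows that $J^{-1}=O(h^{-1/2})$. Since $\theta_{\rm new}-\theta=-hJ^{-1}[V-J(\tth-\theta)/h]$, we obtain
\beq
|\theta_{\rm new}-\theta|\leq C_1\left(h^{3/2}+\frac{h^{3/4}}{\sqrt{n\eta'}}\right)
\label{eq:step}
\eeq
with probability at least $1-\eta'$.

By (\ref{eq:enough}) the right-hand side is at most $C_1h(h_0^{1/2}+C_2^{-1/2})$. We decrease $h_0$ and increase $C_2$ until this is below $\kappa h/2$. Each fit then allows the next to use half the thickness.

We now divide the events into three equal parts, ignoring any remainder. The first gives a starting value with $\rho\leq\kappa h_0$. Let $h_i=2^{-i}h_0$, and let $h_m$ be the smallest of these which is at least
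\beq
\max\left\{\sigma/\kappa,\;(C_3/\eta N)^2\right\}.
\eeq
It exists for large $N$ and small $\sigma$.

The second part is used for fits at $h_0,\ldots,h_{m-1}$. To the fit at $h_i$ we assign a failure probability and a number of events
\beq
\eta_i=\frac{\eta}{18}\,2^{-(m-i)/4},\qquad
n_i=\left\lceil\frac{C_2}{\eta_i\sqrt{h_i}}\right\rceil\leq\frac{36\,C_2}{\eta\sqrt{h_m}}\,2^{-(m-i)/4}.
\eeq
Since $\sum_{l\geq1}2^{-l/4}<6$, we have $\sum\eta_i\leq\eta/3$ and $\sum n_i\leq216\,C_2N/C_3$. There are enough events if $C_3=1000\,C_2$. If all the fits succeed, (\ref{eq:hyp}) holds at $h_m$. Should $J$ be singular or an estimate leave the ball, we simply stop.

The third part is used for a single fit at $h=h_m$ with $\eta'=\eta/3$, for which (\ref{eq:enough}) holds. As $h_m=O(\sigma+N^{-2})$, (\ref{eq:step}) gives an error $O(\epsilon)$. The total failure probability is at most $\eta$. The masses are smooth positive functions of $\theta$ near $\Theta$, so this proves the first part of Result A.

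When $W$ and $B$ are known we change only the last fit. We can now calculate the mean $\bar V(\theta')$ of $V$ for any hypothesis in the ball $|\theta'-\tth|\leq\kappa h$. We choose the hypothesis $\hat\theta$ which minimizes $|V-\bar V(\theta')|$.

To analyse this we differentiate the contribution of each entry with respect to $\theta'$ at fixed $u$, $v$, $\phi$ and $g$. The background does not depend on $\theta'$. Wrongly ordered entries from $U$ have bounded density and move at bounded speed, so they give $O(h)\times O(1/h)=O(1)$. Entries from outside $U$ give $O(\sigma^2/h)$, because their speed grows at most as $z^{-1/2}$, which the Gaussian tail suppresses.

For correctly ordered entries from $U$ we have
\beq
D=-\ln\left[1-2\sqrt{PQ}\,(1+\cos\phi)/z_+\right],
\eeq
whose derivative is $O(D)$. For those which land in the layer, the measured $d$ therefore has derivative $-e+O(h(1+|g|))$. The derivatives of $\psi$, $e$ and $q$ are bounded. Using (\ref{eq:mean}) and the $p$ derivative of (\ref{eq:identity}) gives
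\beq
\frac{\partial\bar V}{\partial\theta'}=-\frac1{\sqrt h}\int\dd s\,\psi A\,\partial_p(pj)\,e\,e^T+O(1).
\eeq
The integral is again uniformly positive definite. Integrating along the segment from $\theta$ to $\hat\theta$ shows that $|\hat\theta-\theta|=O(\sqrt h\,|\bar V(\hat\theta)-\bar V(\theta)|)$. By the choice of $\hat\theta$, the last difference is at most $2|V-\bar V(\theta)|$. This is $O(h^{1/4}/\sqrt{N\eta})$ with probability at least $1-\eta/3$. The error is thus $O(h^{3/4}N^{-1/2})=O(N^{-2}+\sigma^{3/4}N^{-1/2})$, which completes the proof of Result A.

\section{Limits on the Precision}
\label{sect:limits}

We use Le Cam's comparison of two hypotheses \cite{Tsybakov}. For two densities let $H^2=\int(\sqrt{f_1}-\sqrt{f_2})^2$. This is at most $\int|f_1-f_2|$, and it cannot increase under smearing. The total variation distance between samples of $N$ events is at most $\sqrt{NH^2}$. If $NH^2\leq1/4$, any test between the two therefore fails with probability at least $1/4$ for one of them. Any estimate then misses by at least half their separation with that probability.

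We compare an interior spectrum with the one obtained by increasing $\ln c$ by $\delta$ at fixed $a$, $b$ and $r$. This translates the signal by $\delta$ in $t$. By (\ref{eq:inverse}), $\ln M_2$ and $\ln M_3$ fall by $\delta/2$, $\ln M_1$ falls by more, and $M_4^2$ falls by as much as $M_3^2$. All four masses thus change at first order in $\delta$.

First take $W=1$ and $B=0$, with the leptons identified. At fixed $u$ and $v$ the density of $t$ is $\pi^{-1}[(z_+/z-1)(1-z_-/z)]^{-1/2}$. The bracket is a concave quadratic in $1/z$, so the density is the sum of a decreasing and an increasing piece. For such a piece, the integrated absolute change under a translation by $\delta$ is twice its weight within $\delta$ of its singular end.

An event within $\delta$ of either end has $|z-z_\pm|\leq\delta z_+$. As $\phi$ is uniform and $(2/\pi)\arcsin w\leq w$ on $[0,1]$, each of these two weights is at most
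\beq
\sqrt{\frac{\delta z_+}{z_+-z_-}}=\frac{\sqrt\delta}{2}\left[\left(\frac PQ\right)^{1/4}+\left(\frac QP\right)^{1/4}\right].
\label{eq:weight}
\eeq
We average over $u$ and $v$ using $\int_0^1[v/(1-v)]^{1/4}\dd v=\pi/\sqrt8$. Before smearing this gives
\beq
H_0^2(\delta)\leq\Gamma\sqrt{|\delta|},\qquad\Gamma=\frac{\pi^2}{4}\left(r^{1/4}+r^{-1/4}\right).
\label{eq:H0}
\eeq

Next we include the resolution. A unit shift of $t$ alone corresponds to shifts $(\frac12,-\frac12,\frac12)$ in the logarithms of the $q$, $\ell_n$ and $\ell_f$ energies. The smearing therefore contains an independent Gaussian component along $t$, of width
\beq
\sigma_t=\frac{2\sigma}{\sqrt{1+2/\lambda^2}} .
\eeq
Let $\bar f$ be the density smeared by this component only, and put $f_\pm=f(s,t\pm\sigma_tG)$. Then $\partial_t\bar f=\Ex[G(f_+-f_-)]/2\sigma_t$. Since $\Ex(\sqrt{f_+}+\sqrt{f_-})^2\leq4\bar f$, the Cauchy--Schwarz inequality gives
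\beq
\frac{(\partial_t\bar f)^2}{\bar f}\leq\frac1{\sigma_t^2}\,\Ex\left[G^2\left(\sqrt{f_+}-\sqrt{f_-}\right)^2\right].
\eeq
Integrating over $\xi$ bounds the Fisher information for the translation,
\beq
I\leq\sigma_t^{-2}\,\Ex\left[G^2H_0^2(2\sigma_tG)\right].
\label{eq:Fisher}
\eeq

With (\ref{eq:H0}) and $\Ex|G|^{5/2}\leq3^{5/8}<2$ we find $I\leq3\Gamma\sigma_t^{-3/2}$. Integrating $\partial_t\sqrt{\bar f}$ over the translation gives $H^2\leq I\delta^2/4$. The fully smeared densities therefore satisfy
\beq
H^2\leq\Gamma\min\left\{\delta^{1/2},\;\delta^2\sigma_t^{-3/2}\right\},
\eeq
and $NH^2\leq1/4$ for
\beq
\delta=\max\left\{\frac1{(4\Gamma N)^2},\;\frac{\sigma_t^{3/4}}{\sqrt{4\Gamma N}}\right\}.
\label{eq:explicit}
\eeq
This gives the first two terms of Result B, with explicit constants. For example, at one of the two spectra any estimate of $\ln M_1$ is wrong by at least $\delta/4$ with probability at least $1/4$.

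For the third term take $W=\max\{0,\Lambda^{-1}-\Lambda\,{\rm dist}((u,v),R)\}$. On its support $P$ and $Q$ are bounded away from zero. By (\ref{eq:weight}) and the monotonicity of the two pieces, every interval of length $\sigma_t$ in $t$ has conditional probability $O(\sigma^{1/2})$. The derivative of the Gaussian kernel is $O(\sigma^{-2})$ and decays rapidly from one such interval to the next. Hence $|\partial_t\bar f|=O(\sigma^{-3/2})$ everywhere, and further smearing preserves this bound.

If $\delta$ is a small constant times $\sigma^{3/2}$, the two smeared signal densities $f_1$ and $f_2$ thus differ by at most $\Lambda/2$. Give the first the background $\max\{f_2-f_1,0\}$ and the second the background $\max\{f_1-f_2,0\}$. Both totals equal $\max\{f_1,f_2\}$, whose integral is at most $2/\Lambda\leq1$. A common background of density at most $\Lambda/2$ completes the normalization. The two hypotheses now predict identical data for every $N$. As the largest term of $\epsilon$ is at least $\epsilon/3$, Result B follows.

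For Result C we instead increase $\ln b$ by $\delta$. The variable $y$ is uniform on $[0,b]$, so its distribution has $H_0^2\leq2|\delta|$. The smearing of $\ln y$ has width $\sqrt2\lambda\sigma$, and the argument leading to (\ref{eq:Fisher}) gives $I=O(1/\sigma)$. Hence $H^2=O(\min\{\delta,\delta^2/\sigma\})$, and the same comparison proves the claim.

Other endpoints can be much more sparsely populated than this edge. The Cauchy--Schwarz inequality gives both $z_+/c\leq1-(1-r)u$ and $z_+/c\leq1-(1-r)(1-v)$. For pure phase space the probability that $z>c(1-\delta)$ is therefore at most $\delta^2/(1-r)^2$. In an ideal detector the largest observed $z$ thus typically misses $c$ by at least order $N^{-1/2}$, whereas the fits (\ref{eq:update}) find $c$ to order $N^{-2}$.

\section{Lepton Colliders}

The masses in $\mathrm{e}^+\mathrm{e}^-\ra\tilde\mu^+\tilde\mu^-\ra\mu^+\mu^-\cht^0_1\cht^0_1$ are usually taken from the ends $E_\pm$ of the muon energy spectrum \cite{HR}. For beam energy $E_b$,
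\beq
M_{\tilde\mu}^2=\frac{4E_b^2E_+E_-}{(E_++E_-)^2},\qquad
M_1^2=M_{\tilde\mu}^2\left(1-\frac{E_++E_-}{E_b}\right).
\eeq
The spectrum is flat, so the proof of Result C applies to a common rescaling of $E_\pm$. It is known from \cite{Feng} that the angle between the muons carries further information. We now show that with this angle Result A holds for both masses. We neglect beamstrahlung and initial-state radiation.

Along the smuon axis the two muons have light-cone components $2(E_+u,\,E_-(1-u))$ and $2(E_-(1-v),\,E_+v)$, where $u,v\in[0,1]$ specify the decay angles. Their energies are $E_1=E_-+(E_+-E_-)u$ and $E_2=E_-+(E_+-E_-)v$. The squared dimuon mass $z$ again has the form (\ref{eq:z}), with
\beq
P=4E_+^2uv,\qquad Q=4E_-^2(1-u)(1-v).
\eeq
We take $\theta=(E_-,E_+)$, $s=(\ln E_1,\ln E_2)$ and $t=\ln z$. The assumptions on the signal, resolution and background are those of Section~\ref{sect:model}. The charges identify the muons, so there is no mirror surface. The local form (\ref{eq:local}) holds with a different smooth positive Jacobian in $A$.

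Only uniqueness and the absence of a flat direction remain to be checked. The discriminant of $\Pi_\theta$ is proportional to $\prod_i(E_i-E_-)(E_+-E_i)$, which is not a square. If $\Pi_{\theta'}$ vanishes on a piece of the upper sheet, it is divisible by $\Pi_\theta$ and hence equal to it. The zeros of the discriminant then give $\theta'=\theta$.

As $E_1\ra E_-$ at fixed $E_2$, the derivative $\partial\tau/\partial E_-$ diverges while $\partial\tau/\partial E_+$ stays finite. The reverse happens as $E_1\ra E_+$. By analyticity the two derivatives are independent on every open set.

The rest of Sections~\ref{sect:boundary} and \ref{sect:LHC} applies unchanged. The covariance of $g$ now has rank two, but those sections never invert it. We do not claim Result B for this process.

\section{Conclusions}

The best precision obtainable from the invariant masses of one squark cascade is given, up to constant factors, by (\ref{eq:main}). It is the same for all four masses, including that of the invisible $\cht^0_1$, and it is reached without discrete ambiguities. The error falls as $N^{-2}$ until $N\sim\sigma^{-1/2}$, and then as $\sigma^{3/4}N^{-1/2}$. Beyond $N\sim\sigma^{-3/2}$, further improvement can only be guaranteed if more is known about the background or the signal shape. For realistic jet resolutions the last two regimes are the relevant ones.

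These results are scaling laws. We have not optimized or evaluated the constants in Result A, and they deteriorate as the spectrum becomes degenerate. A numerical comparison with the errors quoted in \cite{HR} would need a detector simulation, including widths, QCD radiation and non-Gaussian tails. Result B does not cover methods which also use the missing transverse momentum or a second cascade \cite{Cheng}.

Within the model considered, however, no new variable or fitting technique based on these invariant masses can improve on (\ref{eq:main}) by more than a constant factor.

\section*{References}
\begin{thebibliography}{99}
\bibitem{HR} I.~Hinchliffe and P.~Richardson, {\it Supersymmetric Models and Collider Signatures}, hep-ph/0106212.
\bibitem{boundary} D.~Costanzo and D.~R.~Tovey, JHEP {\bf 04} (2009) 084; D.~Kim, K.~T.~Matchev and M.~Park, arXiv:1512.02222.
\bibitem{Voronoi} D.~Debnath, J.~S.~Gainer, C.~Kilic, D.~Kim, K.~T.~Matchev and Y.-P.~Yang, arXiv:1611.04487; see also arXiv:1809.04517.
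\bibitem{endpoints} H.~Bachacou, I.~Hinchliffe and F.~E.~Paige, Phys.\ Rev.\ D {\bf 62} (2000) 015009; B.~C.~Allanach, C.~G.~Lester, M.~A.~Parker and B.~R.~Webber, JHEP {\bf 09} (2000) 004.
\bibitem{GMO} B.~K.~Gjelsten, D.~J.~Miller and P.~Osland, JHEP {\bf 12} (2004) 003, hep-ph/0410303.
\bibitem{BMP} M.~Burns, K.~T.~Matchev and M.~Park, JHEP {\bf 05} (2009) 094, arXiv:0903.4371.
\bibitem{MMPP} K.~T.~Matchev, F.~Moortgat, L.~Pape and M.~Park, arXiv:0906.2417.
\bibitem{Byers} N.~Byers and C.~N.~Yang, Rev.\ Mod.\ Phys.\ {\bf 36} (1964) 595.
\bibitem{Kim} I.-W.~Kim, Phys.\ Rev.\ Lett.\ {\bf 104} (2010) 081601.
\bibitem{Agrawal} P.~Agrawal, C.~Kilic, C.~White and J.-H.~Yu, arXiv:1308.6560; see also B.~Altunkaynak, C.~Kilic and M.~D.~Klimek, arXiv:1611.09764.
\bibitem{focus} D.~Kim, K.~T.~Matchev and P.~Shyamsundar, arXiv:1906.02821; K.~T.~Matchev and P.~Shyamsundar, arXiv:1911.01913.
\bibitem{Bobrov} A.~V.~Bobrov, arXiv:2606.04541.
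\bibitem{IH} I.~A.~Ibragimov and R.~Z.~Khasminskii, {\it Statistical Estimation: Asymptotic Theory} (Springer, 1981); S.~Dachian, math/0611043.
\bibitem{Smith} R.~L.~Smith, Biometrika {\bf 81} (1994) 173; P.~Hall and I.~Van Keilegom, Bernoulli {\bf 15} (2009) 614.
\bibitem{steps} P.~Hall and L.~Simar, J.\ Amer.\ Statist.\ Assoc.\ {\bf 97} (2002) 523; A.~Amiri and S.~Dachian, arXiv:2009.13968.
\bibitem{Stein} C.~Stein, Ann.\ Statist.\ {\bf 9} (1981) 1135.
\bibitem{Tsybakov} A.~B.~Tsybakov, {\it Introduction to Nonparametric Estimation} (Springer, 2009), chapter 2.
\bibitem{Feng} J.~L.~Feng and D.~E.~Finnell, Phys.\ Rev.\ D {\bf 49} (1994) 2369; L.~A.~Harland-Lang, C.~H.~Kom, K.~Sakurai and W.~J.~Stirling, Phys.\ Rev.\ Lett.\ {\bf 108} (2012) 181805.
\bibitem{Cheng} H.-C.~Cheng, D.~Engelhardt, J.~F.~Gunion, Z.~Han and B.~McElrath, Phys.\ Rev.\ Lett.\ {\bf 100} (2008) 252001.
\end{thebibliography}
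\end{document}
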